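\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sg}{\operatorname{sg}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Mock theta double sums via partial fractions]
{Mock theta double sums via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lovejoy and Osburn proved that four $q$-hypergeometric double sums are mock theta functions by evaluating them in terms of Appell--Lerch series and theta functions. We give a short proof of their formulas which assumes only three classical summations. It starts from the observation that the inner sums are partial fraction expansions. This also relates three of the double sums to third and sixth order functions of Ramanujan.
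\end{abstract}

\maketitle

\section{Introduction}

An \emph{Appell--Lerch series} is a function of the form
\begin{equation} \label{mdef}
m(x,q,z) := \frac{1}{j(z,q)} \sum_{k} \frac{(-z)^k q^{\binom{k}{2}}}{1-q^{k-1}xz},
\qquad j(z,q) := (z)_\infty (q/z)_\infty (q)_\infty .
\end{equation}
Throughout, $0<|q|<1$ and unrestricted indices run over $\mathbb{Z}$. We write $(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $1/(q)_n=0$ for $n<0$. By work of Zwegers \cite{Zw}, suitable specializations of \eqref{mdef} are \emph{mock theta functions}. That is, up to a rational power of $q$, they are holomorphic parts of weight $1/2$ harmonic weak Maass forms whose shadows are unary theta series \cite{Za}.

In \cite{LO1}, Lovejoy and Osburn found four mock theta functions which are double sums. Their inner sums are
\begin{align*}
B_n(q) &:= \frac{1}{(-q)_n}\sum_{j=1}^n \frac{(-1)_j(q;q^2)_{j-1}(-1)^jq^{\binom{j+1}{2}}}{(q)_{n-j}(q)_{2j-1}}, \\
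C_n(q) &:= \frac{1}{(-q)_n}\sum_{j=0}^n \frac{(-q)_j(q;q^2)_j(-1)^jq^{\binom{j+1}{2}}}{(q)_{n-j}(q)_{2j+1}}.
\end{align*}
The proof in \cite{LO1} begins with two Bailey pairs of Bringmann and Kane, which are obtained by Bailey inversion and recurrences \cite{BK,LO2}. The Bailey lemma is applied twice. The resulting series are assembled into Hecke-type sums using parity dissections and two transformation formulas. Finally, these sums are evaluated by a theorem of Hickerson and Mortenson \cite{HM}.

Our aim is a simpler proof which assumes none of these results. It rests on two finite identities. The first says that the inner sums have closed forms.

\begin{lem} \label{closed}
Let $q=t^2$ and $n\geq0$. As functions of $t$, the odd part of $1/(-t;t)_{2n}$ is $B_n(q)/(2t)$, and the even part of $1/(-t;t)_{2n+1}$ is $C_n(q)$.
\end{lem}

Thus a single product lies behind all four double sums, and it can be expanded one factor at a time with Pascal's rule. Let $\chi(r)$ be $1$ for $r\geq0$ and $0$ for $r<0$, and put
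\[
\sg(r,s):=\chi(r)+\chi(s)-1, \qquad c_k=c_k(q):=\sum_{r+s=k}\sg(r,s)q^{2rs}.
\]
Each $c_k$ is a polynomial in $q$, and $|c_k|\leq |k|+1$.

\begin{lem} \label{pascal}
Let $q=t^2$, $n\geq0$ and $e\in\{0,1\}$. Then
\[
\frac{1}{(-t;t)_{2n+e}}=\sum_k\frac{\alpha_k}{(q)_{n-k}(q)_{n+k+e}},
\quad\text{where}\quad
\alpha_k:=(-1)^kq^{\binom{k+1}{2}}\bigl(c_k+t^{-2k-1}c_{-1-k}\bigr).
\]
\end{lem}

The theorem requires some further notation. For $x\neq0$ and positive integers $n$ and $p$ with $n=2h+1$ odd, set
\begin{equation} \label{notation}
D:=p(2n+p), \quad w:=(-x)^pq^{p(n+p)/2}, \quad T(r,s):=(-x)^{r+s}q^{n\binom{r+s}{2}+prs}
\end{equation}
and
\begin{multline*}
\theta_{n,p}(x,q):=\frac{1}{j(-1,q^{nD})}\sum_{r,s=0}^{p-1}T(r-h,s+h+1)\,j(-q^{np(s-r)},q^{np^2}) \\
\times\frac{(q^{pD};q^{pD})_\infty^3\,j(q^{D(r+s)}w^2,q^{pD})}{j(q^{Dr}w,q^{pD})\,j(q^{Ds}w,q^{pD})}.
\end{multline*}
This is the function denoted by $\theta_{n,p}(x,x,q)$ in \cite{LO1}.

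\begin{thm}[Lovejoy--Osburn {\cite[Theorem 1.3]{LO1}}] \label{main}
We have
\begin{align*}
\W_1(q)&:=\sum_{n\geq1}q^{n^2}B_n(q) \\
&\phantom{:}=4m(-q^{17},q^{48},-1)-4q^{-5}m(-q,q^{48},-1)-\frac{2q^2\theta_{3,2}(q^5,q)}{j(q,q^3)}, \\
\W_2(q)&:=\sum_{n\geq1}(-1)^n(q;q^2)_nB_n(q)
=4m(-q,q^8,-1)+\frac{2q\,\theta_{1,2}(-q^2,q)}{j(-1,q)}, \\
\W_3(q)&:=\sum_{n\geq1}(-1)^nq^{n^2}(q;q^2)_nB_n(q^2)
=4m(-q,q^{12},-1)+\frac{2q^3\theta_{1,1}(-q^7,q^4)}{j(-q,q^4)}, \\
\W_4(q)&:=\sum_{n\geq0}q^{n^2+n}C_n(q) \\
&\phantom{:}=-2q^{-4}m(-q^5,q^{48},-1)-2q^{-2}m(-q^{11},q^{48},-1)+\frac{\theta_{3,2}(q^3,q)}{j(q,q^3)},
\end{align*}
and each $\W_i(q)$ is a mock theta function.
\end{thm}

As in \cite{LO1}, the divergent series $\W_2(q)$ stands for the mean of the limits of its even and odd partial sums. The factor $(-1;q^2)_j$ in $\W_3(q)$ is printed as $(-1)_j$ in the preprint of \cite{LO1}. The base $q^2$ is the one used in the proof there, and it is written out in \cite{LO2}.

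Given the two lemmas, summing over $n$ turns each $\W_i(q)$ directly into a multiple of one Hecke-type sum
\begin{equation} \label{Fdef}
F_{n,p}(x,q):=\sum_{r,s}\sg(r,s)T(r,s).
\end{equation}
No inversion, dissection or transformation is needed, and only the $q$-Gauss sum remains of the Bailey machinery. We evaluate \eqref{Fdef} in Proposition \ref{hecke}, where one shift relation produces both the Appell--Lerch series and the theta quotients.

Two parts of this argument have close predecessors. Lemma \ref{pascal} is a finite form of two expansions of Andrews \cite[(1.14), (1.15)]{An}, and we claim no novelty for the identity itself. Proposition \ref{hecke} is a case of the Hickerson--Mortenson theorem. The idea of multiplying by $j(-1,q^{nD})$ and using Kronecker's identity is due to Mortenson \cite{Mo1} (see also \cite{MZ}), who expands every term of the formula as a triple sum and matches these sums case by case. We use the same triple sum, with the shift relation in place of that matching.

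Lemma \ref{closed} also connects the double sums with Ramanujan's third and sixth order functions
\[
\phi(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q^2;q^2)_n}=:\sum_{n\geq0}\lambda(n)q^n,
\qquad
\phi_6(q):=\sum_{n\geq0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q)_{2n}}.
\]

\begin{cor} \label{classical}
We have $\W_3(q)=q\phi_6(q)-q\phi(-q)$,
\[
\W_1(q)=2\sum_{n\geq1}\lambda(4n-2)q^n \quad\text{and}\quad \W_4(q)=\sum_{n\geq0}\lambda(4n+1)q^n.
\]
\end{cor}

In Section 2 we state the classical results that we use and evaluate \eqref{Fdef}. Section 3 contains the proofs of the lemmas, the theorem and the corollary.

\section{Preliminaries}

We assume three summations. The first is the triple product identity \cite[(II.28)]{GR}, namely $j(z,q)=\sum_k(-z)^kq^{\binom{k}{2}}$. The second is Kronecker's identity
\begin{equation} \label{kronecker}
\sum_{a,b}\sg(a,b)x^ay^bq^{ab}=\frac{(q)_\infty^3\,j(xy,q)}{j(x,q)j(y,q)}
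\qquad (|q|<|x|,|y|<1),
\end{equation}
a case of the ${}_1\psi_1$ sum \cite[(II.29)]{GR}. The third is the $q$-Gauss sum \cite[(II.8)]{GR}. With parameters $aq^k$, $bq^k$ and $q^{2k+e+1}$, where $k\geq0$ and $e\in\{0,1\}$, it reads
\begin{equation} \label{gauss}
\sum_{n\geq0}\frac{(a)_n(b)_nz^n}{(q)_{n-k}(q)_{n+k+e}}
=\frac{(az)_\infty(bz)_\infty}{(q)_\infty(z)_\infty}\cdot\frac{(a)_k(b)_kz^k}{(az)_k(bz)_k}
\end{equation}
for $z=q^{e+1}/(ab)$ with $|z|<1$. Letting $a,b\to\infty$ gives
\begin{equation} \label{gauss1}
\sum_{n\geq0}\frac{q^{n^2+en}}{(q)_{n-k}(q)_{n+k+e}}=\frac{q^{k^2+ek}}{(q)_\infty}=\frac{q^{k^2+ek}}{j(q,q^3)},
\end{equation}
while in base $q^2$ the choice $e=0$, $a=q$, $b\to\infty$ gives
\begin{equation} \label{gauss2}
\sum_{n\geq0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(q^2;q^2)_{n-k}(q^2;q^2)_{n+k}}
=\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}(-1)^kq^{k^2}=\frac{(-1)^kq^{k^2}}{j(-q,q^4)}.
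\end{equation}
These two formulas hold for all integers $k$, by the symmetry $k\mapsto-e-k$.

The definitions in \eqref{mdef} give
\begin{gather}
j(q^kz,q)=(-z)^{-k}q^{-\binom{k}{2}}j(z,q), \qquad j(q/z,q)=j(z,q), \label{jrules} \\
m(x,q,-1)=x^{-1}m(x^{-1},q,-1), \label{flip}
\end{gather}
the last on replacing $k$ by $2-k$. We now evaluate the sums \eqref{Fdef}.

\begin{prop} \label{hecke}
In the notation \eqref{notation}, suppose that $|q|^D<|w|<1$. Then
\[
F_{n,p}(x,q)=\theta_{n,p}(x,q)+2\sum_{i=0}^{n-1}V_i\,m(X_i,q^{nD},-1),
\]
where $X_i:=-q^{D(h+1-i)}/w$ and $V_i:=\sum_sT(i,s)=(-x)^iq^{n\binom{i}{2}}j(q^{(n+p)i}x,q^n)$.
\end{prop}

\begin{proof}
Put
\begin{align*}
U(r,s,k)&:=T(r-h+nk,\,s+h+1-nk)\,q^{nD\binom{k}{2}} \\
&\phantom{:}=T(r-h,s+h+1)\,q^{np^2\binom{k}{2}+np(s-r)k}.
\end{align*}
By \eqref{notation}, $T$ is symmetric and $T(a-n,b+n+p)=wq^{D(a-h-1)}T(a,b)$. Hence
\begin{equation} \label{shift}
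U(s,r,1-k)=U(r,s,k), \qquad U(r,s+p,k-1)=wq^{Dr}U(r,s,k).
\end{equation}
The product $j(-1,q^{nD})F_{n,p}(x,q)$ is the sum of $U(r,s,k)$ over $\mathbb{Z}^3$ with the weight $\sg(r-h+nk,s+h+1-nk)$, which equals
\[
\sg(r,s)+\bigl[\chi(r-h+nk)-\chi(r)\bigr]+\bigl[\chi(s+h+1-nk)-\chi(s)\bigr].
\]
The symmetry in \eqref{shift} exchanges the two brackets. So the product is $\Sigma_1+2\Sigma_2$, where
\[
\Sigma_1:=\sum_{r,s,k}\sg(r,s)U(r,s,k), \qquad
\Sigma_2:=\sum_{r,s,k}\bigl[\chi(r-h+nk)-\chi(r)\bigr]U(r,s,k).
\]
Both sums converge absolutely, as we check at the end.

For $\Sigma_1$, let
\[
Y(r,s):=\sum_kU(r,s,k)=T(r-h,s+h+1)\,j(-q^{np(s-r)},q^{np^2}).
\]
By \eqref{shift}, $Y$ is symmetric and $Y(r,s+p)=wq^{Dr}Y(r,s)$. Therefore
\[
Y(r+pa,s+pb)=(wq^{Ds})^a(wq^{Dr})^bq^{pDab}\,Y(r,s).
\]
For $0\leq r,s<p$ we have $\sg(r+pa,s+pb)=\sg(a,b)$, and the hypothesis on $w$ lets us sum over $a$ and $b$ by \eqref{kronecker} in base $q^{pD}$. This gives $\Sigma_1=j(-1,q^{nD})\theta_{n,p}(x,q)$.

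For $\Sigma_2$, partition $\mathbb{Z}^3$ into the lines $\{(r,s-p\ell,k+\ell):\ell\in\mathbb{Z}\}$. Each line has exactly one base point $(r,s,k)$ for which $i:=r-h+nk$ lies in $\{0,\dots,n-1\}$. Put $z:=q^{-Dr}/w$, so that $|z|<1$ if $r<0$ and $|z|>1$ if $r\geq0$. By \eqref{shift}, the line contributes
\begin{equation} \label{geometric}
U(r,s,k)\sum_\ell\bigl[\chi(\ell)-\chi(r)\bigr]z^\ell=\frac{U(r,s,k)}{1-z}.
\end{equation}
Substituting $r=i+h-nk$ and summing over $s$, $k$ and $i$, we obtain
\[
\Sigma_2=\sum_{i=0}^{n-1}V_i\sum_k\frac{q^{nD\binom{k}{2}}}{1-q^{D(nk-h-i)}/w}
=j(-1,q^{nD})\sum_{i=0}^{n-1}V_i\,m(X_i,q^{nD},-1).
\]

To check convergence, repeat both computations with absolute values. Then $\Sigma_1$ becomes a sum of $p^2$ products of a theta series and the series of absolute values in \eqref{kronecker}, both of which converge. In \eqref{geometric}, the sum over $\ell$ becomes $\bigl|1-|z|\bigr|^{-1}$, which is bounded in $r$, and the remaining sums over $s$ and $k$ are dominated by theta series.
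\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Lemma \ref{closed}]
Computing the residues at $z=q^{-j}$ gives the partial fraction expansion
\[
\frac{1}{(z)_{n+1}}=\sum_{j=0}^n\frac{A_j}{1-zq^j}, \qquad A_j:=\frac{(-1)^jq^{\binom{j+1}{2}}}{(q)_j(q)_{n-j}}.
\]
Since $(q)_{2j+1}=(q;q^2)_{j+1}(q)_j(-q)_j$, the $j$th summand of $(-q)_nC_n(q)$ is $A_j/(1-q^{2j+1})$. The $(j+1)$st summand of $(-q)_{n+1}B_{n+1}(q)$ is $-2q^{j+1}$ times this. Taking $z=-t$, we find
\[
\frac{1}{(-t;q)_{n+1}}=\sum_{j=0}^n\frac{A_j(1-tq^j)}{1-q^{2j+1}}=(-q)_nC_n(q)+\frac{(-q)_{n+1}B_{n+1}(q)}{2t}.
\]
The last two terms are respectively even and odd in $t$. Dividing by $(-q)_n$ gives the claim for $C_n$, and dividing by $(-q)_{n+1}$ gives it for $B_{n+1}$. The claim for $B_0=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pascal}]
The relations $\sg(-1-r,-1-s)=-\sg(r,s)$ and $\sg(r,s)+\sg(-r,-s)=\delta_{r,0}+\delta_{s,0}$ give $c_{-1-k}=-q^{2k}c_{k-1}$ and $c_k+c_{-k}=2$. Together with the definition of $\alpha_k$, these show that
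\begin{equation} \label{alpha}
\alpha_{-1-k}=-t^{2k+1}\alpha_k, \qquad q^k\alpha_{-k}=-\alpha_k+2(-1)^kq^{\binom{k+1}{2}}.
\end{equation}
Let $\qbin{N}{i}:=(q)_N/((q)_i(q)_{N-i})$. Since $(q)_N=(t;t)_N(-t;t)_N$, we must prove that
\[
G_N:=\sum_k\alpha_k\qbin{N}{\lfloor N/2\rfloor-k}=(t;t)_N.
\]
We have $G_0=\alpha_0=1$. Pascal's rules
\[
\qbin{N}{i}=\qbin{N-1}{i}+q^{N-i}\qbin{N-1}{i-1}=\qbin{N-1}{i-1}+q^i\qbin{N-1}{i}
\]
and \eqref{alpha} give
\begin{align*}
G_{2n+1}-G_{2n}&=\sum_k\alpha_kq^{n+k+1}\qbin{2n}{n-k-1}
=\sum_k\alpha_{-1-k}q^{n-k}\qbin{2n}{n-k}=-t^{2n+1}G_{2n}, \\
G_{2n}-G_{2n-1}&=\sum_k\alpha_kq^{n-k}\qbin{2n-1}{n-k}
=\sum_k\alpha_{-k}q^{n+k}\qbin{2n-1}{n-1-k}=-t^{2n}G_{2n-1}.
\end{align*}
In the last step the term $2(-1)^kq^{\binom{k+1}{2}}$ contributes nothing, because $k\mapsto-1-k$ changes its sign and fixes $\qbin{2n-1}{n-1-k}$. Thus $G_N=(1-t^N)G_{N-1}$ for all $N\geq1$.
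\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Lemma \ref{pascal}, take the odd part in $t$ when $e=0$ (replacing $k$ by $-1-k$) and the even part when $e=1$. By Lemma \ref{closed},
\begin{equation} \label{BC}
B_n(q)=-2q\sum_k\frac{(-1)^kq^{\binom{k}{2}+2k}c_k}{(q)_{n-k-1}(q)_{n+k+1}}, \qquad
C_n(q)=\sum_k\frac{(-1)^kq^{\binom{k}{2}+k}c_k}{(q)_{n-k}(q)_{n+k+1}}.
\end{equation}
(This recovers Lemmas 1.1 and 1.2 of \cite{LO1} in bilateral form.) Insert \eqref{BC} into $\W_1$, $\W_3$ and $\W_4$. The double series converge absolutely, so we may sum over $n$ first by \eqref{gauss1} and \eqref{gauss2}. The result is
\begin{align*}
\W_1(q)&=\frac{-2q^2}{j(q,q^3)}\sum_k(-1)^kq^{3\binom{k}{2}+5k}c_k(q)=\frac{-2q^2F_{3,2}(q^5,q)}{j(q,q^3)}, \\
\W_3(q)&=\frac{2q^3}{j(-q,q^4)}\sum_kq^{4\binom{k}{2}+7k}c_k(q^2)=\frac{2q^3F_{1,1}(-q^7,q^4)}{j(-q,q^4)}, \\
\W_4(q)&=\frac{1}{j(q,q^3)}\sum_k(-1)^kq^{3\binom{k}{2}+3k}c_k(q)=\frac{F_{3,2}(q^3,q)}{j(q,q^3)}.
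\end{align*}

For $\W_2$ we pass to a limit. Let $u_n(y):=(q/y;q^2)_nB_n(q)$, and for $\frac12\leq y<1$ let
\[
S(y):=\sum_{n\geq1}(-y)^nu_n(y)=\frac{1}{1+y}\sum_{n\geq1}(-y)^n\bigl(u_n(y)-u_{n-1}(y)\bigr).
\]
Lemma \ref{closed} shows that $u_n(y)-u_{n-1}(y)=O(|q|^n)$ uniformly on $[\frac12,1]$, so the last series converges uniformly there. At $y=1$ its partial sums are the sums of two consecutive partial sums of $\W_2(q)$. Hence $S(y)\to\W_2(q)$ as $y\to1^-$. On the other hand, \eqref{BC} and \eqref{gauss} with $e=0$ and $a=-b=\sqrt{q/y}$ give
\[
S(y)=\frac{-2q\,(qy;q^2)_\infty}{(q)_\infty(-y)_\infty}\sum_k(-1)^kq^{\binom{k}{2}+2k}c_k\,\frac{(q/y;q^2)_{|k+1|}(-y)^{|k+1|}}{(qy;q^2)_{|k+1|}}.
\]
The last quotient is bounded uniformly in $k$ and $y$ and tends to $(-1)^{k+1}$. Therefore
\[
\W_2(q)=\frac{2q}{j(-1,q)}\sum_kq^{\binom{k}{2}+2k}c_k(q)=\frac{2qF_{1,2}(-q^2,q)}{j(-1,q)}.
\]

Now apply Proposition \ref{hecke}. The data are as follows, with the $V_i$ simplified by \eqref{jrules}.
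\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|l|l}
 & (\text{base})^D & w & V_0,\dots,V_{n-1} & X_0,\dots,X_{n-1} \\ \hline
F_{3,2}(q^5,q) & q^{16} & q^{15} & (-q^{-2},\,q^{-7},\,0)\cdot j(q,q^3) & -q^{17},\,-q,\,-q^{-15} \\
F_{1,2}(-q^2,q) & q^{8} & q^{7} & q^{-1}j(-1,q) & -q \\
F_{1,1}(-q^7,q^4) & q^{12} & q^{11} & q^{-3}j(-q,q^4) & -q \\
F_{3,2}(q^3,q) & q^{16} & q^{11} & (0,\,-q^{-4},\,q^{-13})\cdot j(q,q^3) & -q^{21},\,-q^5,\,-q^{-11}
\end{array}
\]
The hypothesis on $w$ holds in every row, and the four formulas follow. For the last one we also use $m(-q^{-11},q^{48},-1)=-q^{11}m(-q^{11},q^{48},-1)$, which is \eqref{flip}.

As in \cite{LO1}, mock modularity is now read off from the formulas. Let $\kappa:=(2a-N)^2/(8N)$ for integers $a$ and $N>0$. Unless it vanishes identically, $q^\kappa j(\pm q^a,q^N)$ is a modular form of weight $1/2$ with no zeros in the upper half-plane. For $0<a<N/2$, the function $q^{-\kappa}m(-q^a,q^N,-1)$ is the holomorphic part of a weight $1/2$ harmonic weak Maass form whose shadow is a nonzero multiple of $\sum_{\nu\in a+N/2+N\mathbb{Z}}\nu q^{\nu^2/(2N)}$ (see \cite[Chapter 1]{Zw} and \cite{Za}). Adding exponents, we find that every summand of $\theta_{n,p}(\pm q^c,q)$ becomes modular of weight $1$ on multiplication by $q^{(2c-n)^2/(8n+4p)}$. It follows that each of
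\[
q^{-49/96}\W_1(q), \qquad q^{-9/16}\W_2(q), \qquad q^{-25/24}\W_3(q), \qquad q^{23/96}\W_4(q)
\]
is a linear combination of the functions $q^{-\kappa}m(-q^a,q^N,-1)$ plus a weakly holomorphic modular form of weight $1/2$. So the $\W_i(q)$ are mock theta functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Let $t=u^2$ and $q=t^2$. Separating the summands of $\phi$ by the parity of their index, as in \cite{Mo2}, gives
\[
\phi(u)=\sum_{n\geq0}\frac{q^{n^2}}{(-t;t)_{2n}}+u\sum_{n\geq0}\frac{q^{n^2+n}}{(-t;t)_{2n+1}}.
\]
By Lemma \ref{closed}, the powers of $u$ with exponent $2$ modulo $4$ make up $\W_1(q)/(2u^2)$, and those with exponent $1$ modulo $4$ make up $u\W_4(q)$. The same lemma gives
\[
B_n(q^2)=\frac{q}{(-q)_{2n}}-\frac{q}{(q;q^2)_n(-q^2;q^2)_n},
\]
and the formula for $\W_3(q)$ follows term by term.
\end{proof}

\end{document}
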